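\documentclass[11pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm,bm,stmaryrd,enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setenumerate[1]{label={\upshape(\arabic*)},nosep}
\setitemize{nosep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
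\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bR}{\bm{R}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Tilting Koszul algebras, multiplicities and normality]{Tilting Koszul algebras, multiplicities and normality of perfectoid towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a perfectoid tower of complete Noetherian local rings with $F$-finite residue fields, arising from $(R,p)$, is normal if and only if its tilt is normal. In mixed characteristic, normality forces the tilt to be $F$-pure and $R$ to be perfectoid pure. For an arbitrary base ideal, we show that tilting preserves the multiplicity of a complete local domain with $F$-finite residue field. We also show, over any residue field, that tilting preserves the Koszul complex as a differential graded ring, and hence Betti numbers, Bass numbers and the Golod property. The one exception is the bottom layer of a tower with torsion, where we construct a Gorenstein ring whose tilt is not Cohen--Macaulay. These results extend and correct a comparison theorem of Hayashi.
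\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The perfectoid towers of S.~Ishiro, K.~Nakazato and K.~Shimomoto \cite{INS25} make it possible to tilt without leaving the world of Noetherian rings. To a perfectoid tower
\begin{equation}\label{eq:tower}
\bR=\{R_i\}_{i\ge0}:\quad R=R_0\to R_1\to R_2\to\cdots
\end{equation}
of Noetherian local rings arising from a pair $(R,I_0)$, they attach a Noetherian local ring $R^{s.\flat}$ of characteristic $p$ and an isomorphism
\begin{equation}\label{eq:iso}
R^{s.\flat}/I_0^{s.\flat}\cong R/I_0 .
\end{equation}
Many such towers are now known \cite{Ish26,IS25,HIS26}. This paper asks how much of the singularity of $R$ can be read from $R^{s.\flat}$.

We begin by recalling the earlier answers. K.~Hayashi \cite[\S4.3]{Hay26a} showed that $R$ and $R^{s.\flat}$ have equal dimension and embedding dimension, so that regularity is preserved (see also \cite{Hay26b}). For a perfect residue field, his comparison theorem further asserts that the depth and the dimensions of the Koszul homology groups agree, and therefore that the Cohen--Macaulay, Gorenstein and complete intersection properties are preserved. Less is known about normality. Hayashi, Ishiro and Shimomoto \cite[Theorems 1.1 and 1.2]{HIS26} proved that integral closedness in the ring obtained by inverting $I_0$ passes from a torsion free tower to its tilt. They deduced that the tilt is normal for certain towers built from covers of an unramified regular local ring that are \'etale away from $p$.

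Our first result removes the hypothesis on the residue field and replaces the numerical equalities by an equivalence of differential graded (DG) rings. For a Noetherian local ring $A$, let $K^A$ be the Koszul complex on a minimal generating set of the maximal ideal.

\begin{theoremA}[Theorem \ref{thm:kos} and Corollary \ref{cor:kos}]\label{thm:A}
In a tower \eqref{eq:tower}, suppose that $i\ge1$ or that $R$ is $I_0$-torsion free. Then $K^{R_i}$ and $K^{R^{s.\flat}}$ are quasi-isomorphic DG rings. Consequently $R_i$ and $R^{s.\flat}$ have isomorphic Koszul homology algebras, and the same depth, type, Poincar\'e series and Bass series. If one of them is Cohen--Macaulay, Gorenstein, a complete intersection, a hypersurface or Golod, then the other has the same property.
\end{theoremA}

The remaining case, the layer $i=0$ of a tower with torsion, is included in the statement of \cite{Hay26a}, but there the assertion is false. For every $p$ we construct a tower in which $R$ is Gorenstein with residue field $\F_p$ and $R^{s.\flat}$ is not Cohen--Macaulay (Example \ref{ex:gor}).

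The other two results concern invariants that a hypersurface section does not determine, so they cannot be deduced from \eqref{eq:iso} even when there is no torsion.

\begin{theoremA}[Theorem \ref{thm:mult}]\label{thm:B}
In a tower \eqref{eq:tower}, suppose that $R/I_0$ is $F$-finite and that $\wh R$ is a domain. If $J\supset I_0$ and $J^\flat\supset I_0^{s.\flat}$ are primary to the maximal ideals and correspond under \eqref{eq:iso}, then their Hilbert--Samuel multiplicities agree. In particular $e(R)=e(R^{s.\flat})$.
\end{theoremA}

The Hilbert functions themselves may differ (Example \ref{ex:hilb}). Our main result is the following.

\begin{theoremA}[Theorem \ref{thm:normal}]\label{thm:C}
In a tower \eqref{eq:tower}, suppose that $I_0=(p)$, that $R$ is $p$-torsion free and that $R/pR$ is $F$-finite. Then the following are equivalent.
\begin{enumerate}
\item $\wh{R_i}$ is normal for some $i\ge0$.
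\item $\wh{R_i}$ is normal for every $i\ge0$.
\item $R^{s.\flat}$ is normal.
\end{enumerate}
When they hold, every $\wh{R_i}\to\wh{R_{i+1}}$ splits, $R^{s.\flat}$ is $F$-pure, and $R$ is perfectoid pure.
\end{theoremA}

For excellent rings the completions can be omitted from (1) and (2). When $I_0\ne(p)$, normality can be lost in either direction (Examples \ref{ex:n1} and \ref{ex:n2}).

The difficulty in Theorem \ref{thm:C} lies at the primes not containing $I_0$, which \eqref{eq:iso} does not see. We first show that the trace of $R_i\to R_{i+1}$ is divisible by the degree, which splits the tower. This is modelled on Tate's normalized traces \cite{Tat67}, and it parallels the fact that a Frobenius lift modulo $p^2$ gives a Frobenius splitting \cite{BTLM97}. To pass from the tower to its tilt, we then lift suitable elements of the normalization of $R^{s.\flat}$ to $R_n$ by a fixed point argument, carried out simultaneously in a perfectoid ring and in a completed localization of $R_n$.

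Finally, Theorems \ref{thm:B} and \ref{thm:C} restrict the normal rings that can support a tower (Corollary \ref{cor:obstruction}). The closest results are the following. Ishiro--Shimomoto \cite{IS25} obtain perfectoid purity when $R$ is Gorenstein and $R/I_0$ is assumed to be $F$-split. T.~Yamaguchi \cite{Yam26} shows that a tower arising from $(R,p)$ makes $R/pR$ $F$-liftable when $R$ is $p$-torsion free and defined by homogeneous equations over $W(k)$, and he gives explicit rings with no such tower.

\medskip\noindent
\textbf{Notations and conventions.}
\begin{itemize}
\item The letter $p$ denotes a fixed prime. Rings are commutative.
\item For a Noetherian local ring $A$, we write $\wh A$ for its completion at the maximal ideal. Following \cite{BMP24}, $A$ is \emph{perfectoid pure} if it has a pure map to a perfectoid ring.
\item In characteristic $p$, $F_*$ is restriction of scalars along Frobenius, and $A_\perf$ is the colimit of $A$ along Frobenius.
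\item DG rings are non-negatively graded and strictly graded-commutative. We write $\simeq$ for a chain of quasi-isomorphisms of DG rings.
\end{itemize}

\section{Noetherian local perfectoid towers}

In this section we put the axioms in a form suited to Noetherian local rings and record how they behave under localization and completion.

\begin{definition}[{\cite[Definitions 3.4 and 3.21]{INS25}}]\label{def:tower}
Let $I_0\subset R$ be a principal ideal containing $p$, let $\bR=\{R_i,t_i\colon R_i\to R_{i+1}\}_{i\ge0}$ be a tower of rings with $R_0=R$, and put $\ol{R_i}=R_i/I_0R_i$. Then $\bR$ is a \emph{perfectoid tower arising from $(R,I_0)$} if there is a principal ideal $I_1\subset R_1$ with $I_1^p=I_0R_1$ such that, for all $i$:
\begin{itemize}
\item $I_0R_i$ lies in the Jacobson radical, and $\ol{t_i}\colon\ol{R_i}\to\ol{R_{i+1}}$ is injective;
\item the Frobenius of $\ol{R_{i+1}}$ equals $\ol{t_i}\circ F_i$ for a surjection $F_i\colon\ol{R_{i+1}}\to\ol{R_i}$ with kernel $I_1\ol{R_{i+1}}$;
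\item the $I_0$-power torsion of $R_i$ is killed by $I_0$, so that it embeds in $\ol{R_i}$, and $F_i$ maps the torsion of $R_{i+1}$ bijectively onto that of $R_i$.
\end{itemize}
Its \emph{small tilt} is $R^{s.\flat}=\varprojlim_{F_i}\ol{R_i}$, and $I_0^{s.\flat}=\Ker(R^{s.\flat}\to\ol{R_0})$.
\end{definition}

From now on every $(R_i,\m_i)$ is Noetherian and local. We abbreviate $S=R^{s.\flat}$ and denote the projections by $\theta_i\colon S\to\ol{R_i}$. The higher small tilts $R_i^{s.\flat}$, obtained by omitting the first $i$ terms of the limit, are all isomorphic to $S$. Under these isomorphisms, the basic results of \cite{INS25} read as follows (see also \cite[\S2]{Hay26a}).

\begin{proposition}[{\cite[Propositions 3.10, 3.26, 3.42, Theorem 3.35, Lemmas 3.11, 3.36, 3.39]{INS25}}]\label{prop:T}
The ring $S$ is reduced, Noetherian and local. The ideal $I_0^{s.\flat}$ has a generator $T$, and $S$ is $T$-adically complete. There are elements $f_i\in\m_i$ with $I_0=(f_0)$ such that, for all $i$:
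\begin{enumerate}[label={\upshape(T\arabic*)}]
\item $f_iR_{i+1}=f_{i+1}^pR_{i+1}$;
\item $\theta_i$ induces an isomorphism $S/T^{p^i}S\cong\ol{R_i}$ sending $T$ to $f_i$;
\item $\ol{t_i}$ is injective, and $\ol{t_i}(\theta_i(s))=\theta_{i+1}(s^p)$ for $s\in S$;
\item the $f_i$-power torsion of $R_i$ is killed by $f_i$, the $T$-power torsion of $S$ is killed by $T$, and the two have the same image in $\ol{R_i}$.
\end{enumerate}
\end{proposition}

We write $\n$ and $k$ for the maximal ideal and the residue field of $S$. The torsion ideals in (T4) embed in $\ol{R_i}$. Hence if one of $T,f_0,f_1,\dots$ is zero, or is a non-zero-divisor, then the same holds for all of them.

\begin{remark}\label{rem:converse}
Conversely, suppose we are given a tower of Noetherian local rings, elements $f_i\in\m_i$ with $p\in(f_0)$, a $T$-adically complete $\F_p$-algebra $S$, and maps $\theta_i$ satisfying (T1)--(T4). Take $I_1=(f_1)$, and let $F_i$ be the projection $S/T^{p^{i+1}}S\to S/T^{p^i}S$. Then Definition \ref{def:tower} is satisfied, and the small tilt is $S$.
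\end{remark}

The next result is due to Hayashi. We use it repeatedly, so we include a short version of his argument.

\begin{proposition}[{\cite[Proposition 4.8 and Theorem 4.11]{Hay26a}}]\label{prop:dim}
For all $i$, we have $\dim R_i=\dim S$ and $\edim R_i=\edim S$.
\end{proposition}

\begin{proof}
If $T=0$, then $R_i\cong S$. So let $T\neq0$, in which case $f_0R_1\ne0$ by (T1) and (T4). By (T2) and (T4), both dimensions are the larger of $\dim S/TS$ and $1+\dim S/(TS+(0:T))$. For $i\ge1$ the embedding dimensions agree because $R_i/f_i^2R_i\cong S/T^2S$. Since $R_0/f_0R_0\cong R_1/f_1R_1$, it remains to show that $f_0\in\m_0^2$ if and only if $f_1\in\m_1^2$.

Modulo $f_0R_1$, the elements of $\m_0$ are exactly the $p$-th powers of the elements of $\m_1$. If $b\equiv c^p$ and $b'\equiv c'^p$ are two such congruences, then $bb'\equiv(cc')^p$ modulo $f_0\m_1$. The $p$-th power map is additive on $\m_1$ modulo $f_0\m_1$. Therefore $\m_0^2$ and $\{g^p\mid g\in\m_1^2\}$ have the same image in $R_1/f_0\m_1$.

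If $f_0\in\m_0^2$, we obtain $g\in\m_1^2$ with $g^pR_1=f_0R_1$. By (T2) and (T3), $g=uf_1$ for some $u\in R_1$. Nakayama's lemma shows that $u$ is a unit, so $f_1\in\m_1^2$. If $f_1\in\m_1^2$, we obtain $b\in\m_0^2$ with $bR_1=f_0R_1$. By (T3), $b=uf_0$ for some $u\in R_0$, and again $u$ is a unit.
\end{proof}

We call $\bR$ \emph{standard} if it is $I_0$-torsion free, every $R_i$ is complete, and $R/I_0$ is $F$-finite. A prime $\p\ni T$ of $S$ determines primes $\p_i\ni f_i$ of $R_i$ through (T2). By (T3), $\p_{i+1}$ is the only prime of $R_{i+1}$ over $\p_i$.

\begin{lemma}\label{lem:loc}
Suppose that $\bR$ is $I_0$-torsion free and that $R/I_0$ is $F$-finite.
\begin{enumerate}
\item The ring $S$ is $F$-finite and excellent.
\item For every prime $\p\ni T$, the completions of the rings $(R_i)_{\p_i}$ form a standard tower with small tilt $\wh{S_\p}$.
\item If $\bR$ is standard, then every $t_i$ is finite and injective.
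\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $S$-module $F_*S$ is $T$-adically separated, and $F_*S/TF_*S=F_*(S/T^pS)$ is finite. So $F_*S$ is finite by \cite[Theorem 8.4]{Mat}, and $S$ is excellent by \cite{Kun76}.

(2) We use Remark \ref{rem:converse}. Everything follows from flatness and continuity except the injectivity in (T3). For this, note that $\ol{t_i}$ is the reduction of $S\to F_*S$ modulo $T^{p^i}$, and that $F_*S\otimes_S\wh{S_\p}=F_*\wh{S_\p}$ by (1).

(3) Since $\ol{t_i}$ is finite, so is $t_i$, again by \cite[Theorem 8.4]{Mat}. By (T3) and torsion freeness, $\Ker t_i\subset\bigcap_nf_0^nR_i=0$.
\end{proof}

\section{Tilting correspondences of local invariants}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}. The ideal $I_0$ is arbitrary.

\subsection{Tilting Koszul algebras}

When $f$ is a zero-divisor, we control its Koszul complex by working modulo $f^2$.

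\begin{lemma}\label{lem:square}
Let $f,\bm x$ and $g,\bm y$ be finite sequences in rings $A$ and $B$. Assume one of the following.
\begin{enumerate}
\item The elements $f$ and $g$ are non-zero-divisors, and an isomorphism $A/fA\cong B/gB$ sends $\bm x$ to $\bm y$.
\item We have $(0:f)=(0:f^2)$ and $(0:g)=(0:g^2)$, and an isomorphism $A/f^2A\cong B/g^2B$ sends $f,\bm x$ to $g,\bm y$.
\end{enumerate}
Then there are surjective quasi-isomorphisms of DG rings
\[
K(f,\bm x;A)\longrightarrow D\longleftarrow K(g,\bm y;B).
\]
\end{lemma}

\begin{proof}
In case (1), take $D=K(\bm x;A/fA)$. In case (2), write $K(f;A)=A\oplus Au$ with $\partial u=f$. The DG ideal $N=f^2A\oplus fAu$ is acyclic because $(0:f)=(0:f^2)$. So $N\otimes_AK(\bm x;A)$ is an acyclic DG ideal of $K(f,\bm x;A)$. The quotient is
\[
D=\bigl(A/f^2A\oplus(A/fA)u\bigr)\otimes_{A/f^2A}K(\bm x;A/f^2A),
\]
which depends only on $A/f^2A$ and the images of $f,\bm x$.
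\end{proof}

The sequence $f,\bm x$ may contain one generator too many. We remove it by Tate's method of adjoining a divided power variable \cite{Tat57}.

\begin{lemma}\label{lem:cancel}
Let $A$ and $B$ be Noetherian local rings of embedding dimension $v$, whose maximal ideals are generated by sequences $\bm a$ and $\bm b$ of length $v+1$. If $K(\bm a;A)$ and $K(\bm b;B)$ have surjective quasi-isomorphisms onto the same DG ring $D$, then $K^A\simeq K^B$.
\end{lemma}

\begin{proof}
After a change of basis in degree one, $K(\bm a;A)=K^A\otimes_\Z\Lambda(u)$ with $\partial u=0$. Thus $H_1(K^A)$ is a proper subgroup of $H_1(D)=H_1(K^A)\oplus H_0(K^A)u$. Likewise $H_1(K^B)$ is a proper subgroup. No group is the union of two proper subgroups, so there is a cycle $z\in D_1$ whose class lies in neither.

Lift $z$ to a cycle $z_A=cu+w$ with $c\in A$ and $w\in K^A_1$. The choice of $z$ forces $c$ to be a unit, and hence $K(\bm a;A)=K^A\otimes_\Z\Lambda(z_A)$. Adjoin a divided power variable $Y$ of degree two, and consider
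\[
K^A\longrightarrow K(\bm a;A)\langle Y\mid\partial Y=z_A\rangle\longrightarrow D\langle Y\mid\partial Y=z\rangle .
\]
The first map is a quasi-isomorphism, because $\Lambda(z_A)\langle Y\rangle$ is the direct sum of $\Z$ and a contractible complex. The second is a quasi-isomorphism, as one sees by filtering by the degree in $Y$. The same argument maps $K^B$ quasi-isomorphically to $D\langle Y\mid\partial Y=z\rangle$.
\end{proof}

\begin{theorem}\label{thm:kos}
Suppose that $i\ge1$ or that $R$ is $I_0$-torsion free. Then $K^{R_i}\simeq K^S$.
\end{theorem}

\begin{proof}
Choose $\bm y$ in $S$ lifting a minimal generating set of $\n/TS$, and lift $\theta_i(\bm y)$ to $\bm x$ in $R_i$. The sequences $f_i,\bm x$ and $T,\bm y$ generate $\m_i$ and $\n$. By (T2) and (T4), they satisfy Lemma \ref{lem:square}(1) in the torsion free case, and Lemma \ref{lem:square}(2) when $i\ge1$. Their length is $v$ or $v+1$, where $v=\edim R_i=\edim S$ by Proposition \ref{prop:dim}. In the first case we are done, and in the second we apply Lemma \ref{lem:cancel}.
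\end{proof}

For a Noetherian local ring $A$ with residue field $\kappa$, the \emph{Poincar\'e series} and the \emph{Bass series} are the generating functions of $\dim_\kappa\Tor^A_j(\kappa,\kappa)$ and $\dim_\kappa\Ext_A^j(\kappa,A)$.

\begin{corollary}\label{cor:kos}
Under the hypothesis of Theorem \ref{thm:kos}, the graded algebras $H(K^{R_i})$ and $H(K^S)$ are isomorphic. The rings $R_i$ and $S$ have the same depth, type, Poincar\'e series and Bass series. If one is Cohen--Macaulay, Gorenstein, a complete intersection, a hypersurface or Golod, then the other has the same property.
\end{corollary}

\begin{proof}
The first assertion is immediate. Let $A$ be either ring, and put $K=K^A$, $\kappa=H_0(K)$ and $v=\edim A$. The graded vector spaces $\Tor^K(\kappa,\kappa)$ and $\Ext_K(\kappa,K)$ are invariant under quasi-isomorphisms of DG rings.

The acyclic closure of $\kappa$ over $A$ is a minimal free resolution \cite[Theorem 6.3.5]{Avr}, and it is obtained from $K$ by adjoining variables. Hence the Poincar\'e series of $A$ is $(1+t)^v\sum_j\dim_\kappa\Tor^K_j(\kappa,\kappa)t^j$. Next, $K$ is isomorphic as a DG $K$-module to $\Hom_A(K,A)$ shifted by $v$. By adjunction, $\Ext_K(\kappa,K)$ is $\Ext_A(\kappa,A)$ shifted by $v$. This proves that both series agree.

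The Bass series determines the depth and the type. Each listed property is determined by these series, the dimension, the embedding dimension and the numbers $\dim_\kappa H_q(K)$.
\end{proof}

\subsection{Tilting multiplicities}

We show that multiplicities are constant along the tower, and then compare a high layer with $S$. Put $d=\dim S$.

\begin{lemma}\label{lem:rank}
If $\bR$ is standard and $R$ is a domain, then $R_n$ has rank $p^{nd}[k:k^{p^n}]$ over $R$.
\end{lemma}

\begin{proof}
Extend $T$ to a system of parameters $T,\bm y$ of $S$, and lift $\theta_0(\bm y)$ to $\bm x$ in $R$. As a module over $\ol{R_0}=S/TS$, we have $\ol{R_n}=F^n_*(S/T^{p^n}S)$. Since $f_0$ and $T$ are non-zero-divisors, the multiplicity of the $R$-module $R_n$ is
\begin{align*}
e(f_0,\bm x;R_n)&=[k:k^{p^n}]\,e(\bm y^{p^n};S/T^{p^n}S)\\
&=[k:k^{p^n}]\,p^{nd}\,e(\bm y;S/TS)=[k:k^{p^n}]\,p^{nd}\,e(f_0,\bm x;R).
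\end{align*}
The claim follows from \cite[Theorem 14.8]{Mat}.
\end{proof}

The second step below is a perturbation argument for Koszul homology, in the spirit of \cite{Eis74,Tru25}.

\begin{theorem}\label{thm:mult}
Suppose that $R/I_0$ is $F$-finite and that $\wh R$ is a domain. Let $J^\flat\subset S$ be an $\n$-primary ideal containing $T$, and let $J_i\subset R_i$ be the preimage of $\theta_i(J^\flat)$. Then $e(J_i)=e(J^\flat)$ for all $i\ge0$.
\end{theorem}

\begin{proof}
If $I_0=0$, then every $\theta_i$ is an isomorphism $S\cong R_i$. Otherwise $\bR$ is torsion free, and by Lemma \ref{lem:loc} we may assume that it is standard.

\textsc{Step 1}. We show that $e(J_0)=e(J_n)$ for all $n$. Write $J^\flat=(T,\bm y)$ and lift $\theta_n(\bm y)$ to $\bm x$ in $R_n$. Then $J_n=(f_n,\bm x)$. By (T1) and (T3), $J_0R_n=(f_n^{p^n},\bm x^{p^n})$, and this is a reduction of $J_n^{p^n}$. The residue field extension of $R\to R_n$ has degree $[k:k^{p^n}]$. So the multiplicity of $J_0$ on the $R$-module $R_n$ is $[k:k^{p^n}]p^{nd}e(J_n)$. By Lemma \ref{lem:rank}, it is also $[k:k^{p^n}]p^{nd}e(J_0)$.

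\textsc{Step 2}. We show that $e(J_n)=e(J^\flat)$ for large $n$. Some power $(J^\flat)^m$ has a reduction generated by a system of parameters $\bm z$, as follows from graded Noether normalization of the fiber ring. Choose $c>m$ with $(J^\flat)^c=\bm z(J^\flat)^{c-m}$, and let $p^n>c$. Lift $\theta_n(\bm z)$ to a sequence $\bm w$ in $J_n^m$. Then
\[
J_n^c\subset\bm wJ_n^{c-m}+f_n^{p^n}R_n\subset\bm wJ_n^{c-m}+\m_nJ_n^c,
\]
so $J_n^c=\bm wJ_n^{c-m}$. Thus $(\bm w)$ is a reduction of $J_n^m$. Moreover $f_n^c\in(\bm w)$ and $T^c\in(\bm z)$.

The complexes $K(f_n^c,\bm w;R_n)$ and $K(T^c,\bm z;S)$ both compute $H(\bm z;S/T^cS)$. Their first generators are redundant, so for every $q$,
\[
\ell\,H_q(\bm w;R_n)+\ell\,H_{q-1}(\bm w;R_n)=\ell\,H_q(\bm z;S)+\ell\,H_{q-1}(\bm z;S).
\]
By induction, $H_q(\bm w;R_n)$ and $H_q(\bm z;S)$ have the same length. Serre's formula for the multiplicity as an Euler characteristic gives $m^de(J_n)=e(\bm w)=e(\bm z)=m^de(J^\flat)$.
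\end{proof}

\section{Tilting correspondence of normality}

In this section we prove Theorem \ref{thm:C}. Until Theorem \ref{thm:normal}, $\bR$ is a standard tower with $I_0=(p)$, and $d=\dim S$. Note that $\depth R_i=\depth S$, since $R_i/f_iR_i\cong S/TS$.

We use the following standard fact. Let $M$ be a finite module over a Noetherian local ring, and let $f$ be an $M$-regular element of the maximal ideal. Then
\begin{equation}\label{eq:ass}
\q\in\Ass M,\quad \p\text{ minimal over }\q+(f)\quad\Longrightarrow\quad\p\in\Ass(M/fM).
\end{equation}
Indeed, $\depth M_\p\le1$ by \cite[Theorem 17.2]{Mat}.

\subsection{Normalized traces}

The hypothesis $I_0=(p)$ enters through the next lemma.

\begin{lemma}\label{lem:trace}
Let $A\to B$ be a finite extension of discrete valuation rings of mixed characteristic $(0,p)$ such that, for some $a_j\in A/pA$,
\[
B/pB\cong(A/pA)[X_1,\dots,X_m]/(X_1^p-a_1,\dots,X_m^p-a_m).
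\]
Then $B$ is free of rank $p^m$ over $A$, and $\Tr(B)\subset p^mA$.
\end{lemma}

\begin{proof}
The rank is read off modulo $p$. The module $\Omega_{B/A}/p\Omega_{B/A}$ is free of rank $m$ over $B/pB$, so the zeroth Fitting ideal of $\Omega_{B/A}$ lies in $p^mB$. A finite flat map of regular rings is a complete intersection, and so this Fitting ideal is the Dedekind different \cite[\S10]{Kun86}. Hence $p^{-m}$ lies in the inverse different, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:up}
If $R_i$ is normal, then $R_{i+1}$ is normal and $R_i\to R_{i+1}$ splits as a map of $R_i$-modules.
\end{proposition}

\begin{proof}
Let $\p$ be a minimal prime of $TS$, and put
\[
A=(R_i)_{\p_i},\qquad B=R_{i+1}\otimes_{R_i}A=(R_{i+1})_{\p_{i+1}}.
\]
Then $A$ is a discrete valuation ring. By Lemma \ref{lem:loc} and Proposition \ref{prop:dim}, so are $B$ and $S_\p$. As $S_\p$ is $F$-finite, a uniformizer and lifts of a $p$-basis of the residue field form a finite $p$-basis of $S_\p$. The map $A/pA\to B/pB$ is the reduction of $S_\p\to F_*S_\p$ modulo $T^{p^i}$. Therefore Lemma \ref{lem:trace} applies to $A\to B$.

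The ring $R_{i+1}/f_{i+1}R_{i+1}\cong R_i/f_iR_i$ has no embedded primes. By \eqref{eq:ass}, each associated prime of $R_{i+1}$ lies in one of the primes $\p_{i+1}$. So $R_{i+1}$ embeds in the product of the rings $B$. In particular, it is reduced and torsion free over $R_i$.

Let $L=R_{i+1}\otimes_{R_i}\Frac(R_i)$, a product of fields, and let $r$ be its dimension over $\Frac(R_i)$. By Lemma \ref{lem:trace}, $r$ is a power of $p$. Let $R'$ be the integral closure of $R_i$ in $L$, which is finite over $R_i$, and put
\[
\rho=r^{-1}\Tr\colon L\to\Frac(R_i).
\]
Then $\rho(R')$ lies in the localization of $R_i$ at each height one prime. This is clear if the prime does not contain $p$. If it does, this is Lemma \ref{lem:trace}, because $R'\otimes_{R_i}A=B$. Hence $\rho(R')\subset R_i$. Since $\rho(1)=1$, we obtain the splitting.

Let $z\in R'$. By (T2) and (T3), there is $y\in R_{i+1}$ with $y^p\equiv\rho(z^p)$ modulo $p$. In each ring $B$ we have $z^p\in A+pB$, and so $z^p\equiv\rho(z^p)$ modulo $pB$. It follows that $(z-y)^p\in pB=f_1^pB$, that is, $z-y\in f_1B$. Now $R'$ is the intersection of its localizations at the height one primes of $R_i$, so $z-y\in f_1R'$. Thus $R'=R_{i+1}+f_1R'$, and Nakayama's lemma gives $R'=R_{i+1}$.
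\end{proof}

\begin{corollary}\label{cor:split}
If some $R_i$ is normal, then $S\to F_*S$ splits.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:up}, $S\to F_*S$ splits modulo $T^{p^n}$ for all $n\ge i$. So $M\to M\otimes_SF_*S$ is injective whenever a power of $T$ kills $M$. Passing to a colimit, the same holds when $M$ is the injective hull of $k$. Since $F_*S$ is finite, Matlis duality shows that $\Hom_S(F_*S,S)\to S$ is surjective.
\end{proof}

\subsection{From the tilt to the tower}

For large $n$ we regard $R_n$ as a small perturbation of $S$; compare \cite{NNQ24} on normality under perturbation of equations. The following lemma lets us compare regular loci across characteristics.

\begin{lemma}\label{lem:ext}
Let $g$ be a non-zero-divisor of a ring $A$, and let $M,N$ be modules over $\ol A=A/gA$. Then the $\ol A$-modules $\Ext^j_A(M,N)$ depend only on $M$, $N$ and the surjection $A/g^2A\to\ol A$.
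\end{lemma}

\begin{proof}
Compare the resolution $A\xrightarrow{g}A$ of $\ol A$ with its periodic resolution over $A/g^2A$. This shows that the natural map
\[
M\otimes^{\mathbb L}_A\ol A\longrightarrow\tau_{\le1}\bigl(M\otimes^{\mathbb L}_{A/g^2A}\ol A\bigr)
\]
in $D(\ol A)$ is an isomorphism, where $\tau_{\le1}$ keeps the homology in degrees $0$ and $1$. Now use $\Ext^j_A(M,N)=\Ext^j_{\ol A}(M\otimes^{\mathbb L}_A\ol A,N)$.
\end{proof}

\begin{proposition}\label{prop:untilt}
If $S$ is normal, then every $R_i$ is normal.
\end{proposition}

\begin{proof}
We use induction on $d$. If $d=1$, then every $R_i$ is regular by Proposition \ref{prop:dim}. Let $d\ge2$, so that $\depth R_n\ge2$ for all $n$.

\textsc{Step 1}. We locate the primes at which normality could fail. Every associated prime of $R_n/f_nR_n\cong S/TS$ has dimension $d-1$. So $R_n$ is equidimensional by \eqref{eq:ass}. By Lemma \ref{lem:loc}, the excellence of $S$ and the induction hypothesis, $R_n$ is normal at each non-maximal prime containing $p$. Every prime of dimension at least two is contained in one of these. By Serre's criterion, $R_n$ is therefore normal provided that the following holds for all primes $\q\not\ni p$ with $\dim R_n/\q=1$: the ring $(R_n)_\q$ is regular if $d=2$, and has depth at least two if $d\ge3$. We check this for large $n$.

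\textsc{Step 2}. Let $d\ge3$. Since $S$ is normal, local duality shows that $H^2_\n(S)$ has finite length. Let $T^c$ kill it, and take $p^n>c$. Both rings have depth at least two, so for $j\le p^n$ we have
\[
(0:_{H^2_{\m_n}(R_n)}f_n^j)\cong H^1_{\m_n}(R_n/f_n^jR_n)\cong H^1_\n(S/T^jS)\cong(0:_{H^2_\n(S)}T^j).
\]
The left side thus has the same finite length for $j=c$ and $j=c+1$. Hence it is all of $H^2_{\m_n}(R_n)$. Since $H^j_{\m_n}(R_n)$ has finite length for $j\le2$, local duality gives $\depth(R_n)_\q\ge2$.

\textsc{Step 3}. Let $d=2$, so that $S[1/T]$ is regular. For an equicharacteristic excellent local ring of dimension $d$, the common annihilator of $\Ext^{2d+1}$ on all pairs of finite modules defines the singular locus \cite[Theorem 5.3]{IT16}. So some $T^c$ kills $\Ext^5_S$ on all such pairs. Take $p^n\ge2c+2$, and put
\[
g=f_n^{c+1},\qquad M=R_n/\q,\qquad N=M/gM,\qquad E=\Ext^4_{R_n}(M,M).
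\]
By (T2) and Lemma \ref{lem:ext}, $f_n^c$ kills $\Ext^5_{R_n}(N,N)$. The exact sequence $0\to M\xrightarrow{g}M\to N\to0$ yields injections
\[
E/gE\hookrightarrow\Ext^4_{R_n}(M,N)\hookrightarrow\Ext^5_{R_n}(N,N).
\]
Hence $f_n^cE\subset f_n^{c+1}E$, and so $f_n^cE=0$. Thus $E_\q=0$, which means that $(R_n)_\q$ is regular.

\textsc{Step 4}. We descend to $R$. Fix $n$ such that $R_n$ is normal. Then $R\subset R_n$ is a domain. The $R$-module $M=R_n/R$ is $p$-torsion free by (T3), and $M/pM\cong C/TC$ with $C=F^n_*S/S$. By Corollary \ref{cor:split}, $C$ is a direct summand of $F^n_*S$. As $S$ is normal, the associated primes of $C/TC$ are therefore minimal over $T$. By \eqref{eq:ass}, every associated prime of $M$ lies strictly inside a height one prime of $R$. So $M$ is torsion free, and $R=R_n\cap\Frac(R)$ is normal. Proposition \ref{prop:up} completes the proof.
\end{proof}

\subsection{From the tower to the tilt}

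We now prove the converse implication.

\begin{proposition}\label{prop:tilt}
If some $R_i$ is normal, then $S$ is normal.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:up}, $R_n$ is normal for all $n\ge i$. Let $S'$ be the normalization of the reduced ring $S$, and suppose that $Q=S'/S$ is nonzero.

\textsc{Step 1}. We make some reductions. Localize and complete at a minimal prime of the support of $Q/TQ$, using Lemma \ref{lem:loc}. By excellence, this commutes with normalization and preserves the normality of the $R_n$. So we may assume that $Q/TQ$ is nonzero of finite length. In particular $\dim Q\le1$.

We have $d\ge2$, since otherwise $S$ would be regular. Hence $\depth S\ge2$. It follows that $S'$ is a finite product of complete normal local domains of dimension at least two. Choose $x\in\n$ regular on both $S/TS$ and $S'/TS'$. For every $N\ge1$, the kernel and cokernel of $S/T^NS\to S'/T^NS'$ have finite length, and so
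\begin{equation}\label{eq:sandwich}
S/T^NS\ \subset\ S'/T^NS'\ \subset\ (S/T^NS)[1/x].
\end{equation}

Let $\psi\colon F_*S\to S$ be a splitting, which exists by Corollary \ref{cor:split}, and extend it to the total ring of fractions. It is well known that $\psi$ also splits $S'$; we recall why. Let $\fc$ be the conductor. For $a\in\fc$ and $y\in S'$, we have $y\psi(a)=\psi(y^pa)\in S$, so $\psi(\fc)\subset\fc$. Then $a\psi(y)=\psi(a^py)\in\fc$, so $\psi(y)\in(\fc:\fc)\subset S'$. Consequently $S'\to S'_\perf$ is pure.

\textsc{Step 2}. We find $z\in S'\setminus S$, an integer $c\ge0$ and a polynomial $H\in S[X]$ with
\begin{equation}\label{eq:z}
T^cz=H(z^p).
\end{equation}
Pick $z_0\in S'\setminus S$. Since $y=\psi(y^p)$ for every $y\in S'$, no power $z_0^{p^j}$ lies in $S$. The $S[1/T]$-module $Q[1/T]$ has finite length, so the descending chain of rings $S[z_0^{p^j}][1/T]$ stabilizes. We take $z=z_0^{p^j}$ for large $j$.

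\textsc{Step 3}. Fix $n\ge i$ with $N\coloneqq p^n>2c$, and put $f=f_n$, so that $pR_n=f^NR_n$. We express $R_n$ as an intersection of two rings.

The $p$-adic completion $A$ of $\varinjlim R_j$ is perfectoid \cite[Corollary 3.52]{INS25}. By (T2) and (T3), $\theta_n$ extends to an isomorphism $S_\perf/T^NS_\perf\cong A/pA$. So $A^\flat$ is the $T$-adic completion of $S_\perf$. By \cite[Definition 3.5]{BMS18}, $A=W(A^\flat)/(\xi)$ for some $\xi$, and $\xi$ modulo $p$ generates $T^NA^\flat$. Let $B$ be the $T$-adic completion of $S'_\perf$, a perfect $T$-torsion free ring, and put
\[
A'=W(B)/\xi W(B).
\]
As $p,\xi$ is a regular sequence on $W(B)$, the $R_n$-algebra $A'$ is $p$-torsion free and $p$-adically complete.

Lift $\theta_n(x)$ to $\wt x\in R_n$. Let $E$ and $E'$ be the $p$-adic completions of $R_n[1/\wt x]$ and $A'[1/\wt x]$. They are $p$-torsion free. By \eqref{eq:sandwich}, the maps $E\to E'\leftarrow A'$ reduce modulo $p$ to
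\[
(S'/T^NS')[1/x]\longrightarrow(S'_\perf/T^NS'_\perf)[1/x]\longleftarrow S'_\perf/T^NS'_\perf .
\]
The left map is injective by purity. The right map is injective because $T,x$ is a regular sequence on $S'$, hence on $S'_\perf$. Their images meet in $S'/T^NS'$, since purity gives $(T^N,x^j)S'_\perf\cap S'=(T^N,x^j)S'$ for all $j$.

It follows that $E$ and $A'$ are subrings of $E'$, with $E\cap pE'=pE$ and $A'\cap pE'=pA'$. So the ring $D=E\cap A'$ satisfies $D\cap pE'=pD$, and
\[
S/T^NS=R_n/pR_n\ \subset\ D/pD\ \subset\ S'/T^NS'.
\]
Since $D$ is $p$-adically separated, it is finite over $R_n$ by \cite[Theorem 8.4]{Mat}. The reduction of $D/R_n$ modulo $p$ has finite length, so $\dim D/R_n\le1<d$. Moreover $D$ is torsion free over $R_n$, because $E$ is flat over $R_n$. Thus $D$ is a finite birational extension of the normal domain $R_n$, and we conclude that
\begin{equation}\label{eq:cap}
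E\cap A'=R_n .
\end{equation}

\textsc{Step 4}. We lift $z$. Choose $\wt H\in R_n[X]$ lifting $\theta_n(H)$. Let $C$ be one of $E$, $A'$, $E'$. It is $f$-torsion free and $f$-adically complete, and $C/f^NC$ contains $S'/T^NS'$. Choose $y_0\in C$ lifting the class of $z$, and put $U_C=y_0+f^{N-c}C$. This set does not depend on $y_0$.

If $y\equiv y'$ modulo $f^j$ with $j\ge N-c$, then
\[
y^p-y'^p\in(pf^j,f^{pj})\subset f^{j+c+1}C,
\]
because both $N$ and $j$ are at least $c+1$. By \eqref{eq:z}, $\wt H(y_0^p)\equiv f^cy_0$ modulo $f^N$. These two facts show that
\[
\Psi(y)=f^{-c}\wt H(y^p)
\]
defines a map $U_C\to U_C$, and that it improves congruences modulo $f^j$ to congruences modulo $f^{j+1}$. Hence $\Psi$ has exactly one fixed point in $U_C$.

The fixed points in $U_E$ and $U_{A'}$ both equal the one in $U_{E'}$. By \eqref{eq:cap}, this point lies in $R_n$. Reducing modulo $f^{N-c}$ and using \eqref{eq:sandwich}, we get $z\in S+T^{N-c}S'$. Since $n$ can be arbitrarily large, Krull's intersection theorem for $Q$ gives $z\in S$, a contradiction.
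\end{proof}

\begin{theorem}\label{thm:normal}
Let $\bR$ be a Noetherian local perfectoid tower arising from $(R,p)$, where $R$ is $p$-torsion free and $R/pR$ is $F$-finite. Then $S$ is normal if and only if some $\wh{R_i}$ is normal, and this holds if and only if every $\wh{R_i}$ is normal. In that case the maps $\wh{R_i}\to\wh{R_{i+1}}$ split, $S$ is $F$-pure, and $R$ is perfectoid pure.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:loc}, the $\wh{R_i}$ form a standard tower with small tilt $\wh S$. Since $S$ is $F$-finite, it is normal or $F$-pure exactly when $\wh S$ is. All assertions but the last now follow from Propositions \ref{prop:up}, \ref{prop:untilt}, \ref{prop:tilt} and Corollary \ref{cor:split}. Composing the splittings gives an $\wh R$-linear retraction $\varinjlim\wh{R_i}\to\wh R$. It extends to the $p$-adic completion of the colimit, which is perfectoid. As $R\to\wh R$ is pure, $R$ is perfectoid pure.
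\end{proof}

Combining Theorems \ref{thm:mult} and \ref{thm:normal}, we obtain a numerical obstruction to the existence of towers.

\begin{corollary}\label{cor:obstruction}
Let $R$ be a complete Noetherian normal local domain of mixed characteristic $(0,p)$ with $F$-finite residue field. If some perfectoid tower arises from $(R,p)$, then $R$ is perfectoid pure and
\[
e(R)\le\binom{\edim R}{\dim R}.
\]
\end{corollary}

\begin{proof}
The layers are $p$-torsion free, and we may replace them by their $p$-adic completions. Each $\ol{R_i}$ surjects onto $R/pR$ with finitely generated nilpotent kernel, so the new layers are complete Noetherian local rings (cf.\ \cite[\S2.1]{Yam26}). By Theorem \ref{thm:normal}, $R$ is perfectoid pure and $S$ is $F$-pure. The displayed bound holds for $F$-pure local rings by \cite[Theorem 3.1]{HW15}. It transfers to $R$ by Proposition \ref{prop:dim} and Theorem \ref{thm:mult}.
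\end{proof}

For instance, if $m\ge4$ is prime to $p$, then $R=\Z_p\ps{x,y}/(p^m+x^m+y^m)$ is normal of multiplicity $m>3$. So no perfectoid tower arises from $(R,p)$.

\section{Limits of tilting correspondences}

In this section we give the counterexamples announced in the introduction.

\subsection{Changing the bottom layer}

Let $P$ be either $\Z_p\ps{T,x,y}$ or $\Z_p\ps{T,x,y}/(Ty)$. Put $P_i=P/(T^{p^i}-p)$ and $P_\flat=P/pP$. The rings $P_i\ps h$, with transition maps raising $T,x,y,h$ to the $p$-th power, satisfy (T1)--(T4) with $f_i=T$ and small tilt $P_\flat\ps h$. The torsion ideal is zero in the first case and is generated by $y$ in the second.

Suppose we are given intermediate rings
\[
P_i\ps{h^8}\subset R_i\subset P_i\ps h,\qquad P_\flat\ps{h^8}\subset S\subset P_\flat\ps h
\]
such that $R_i$ maps into $R_{i+1}$. They are complete Noetherian local rings. Assume that, for all $i$:
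\begin{enumerate}[label={\upshape(\roman*)}]
\item $R_i/pR_i$ and $S/T^{p^i}S$ embed in $(P_\flat/T^{p^i}P_\flat)\ps h$ with the same image;
\item the $T$-torsion ideals of $R_i$ and $S$ also have the same image there.
\end{enumerate}
Then (T1)--(T4) are inherited. By Remark \ref{rem:converse}, $\{R_i\}$ is a perfectoid tower arising from $(R_0,p)$ with small tilt $S$.

\begin{example}[A Gorenstein ring whose tilt is not Cohen--Macaulay]\label{ex:gor}
Take $P=\Z_p\ps{T,x,y}/(Ty)$, so that $P_0=\Z_p\ps{x,y}/(py)$. For $*\in\{\flat,0,1,2,\dots\}$, put
\[
R_*=P_*\oplus L_*\oplus P_*h^8\oplus P_*h^9\oplus P_*h^{10}\oplus h^{12}P_*\ps h,\qquad S=R_\flat,
\]
where $L_*=(x,y)h^4\oplus(x,y)h^6$ for $*\ne0$, and $L_0$ is the $P_0$-module generated by
\[
yh^4,\qquad xh^4-ph^5,\qquad yh^6,\qquad xh^6+ph^7 .
\]
Then $\{R_i\}$ is a perfectoid tower arising from $(R_0,p)$ with small tilt $S$. The ring $R_0$ is Gorenstein of dimension three, while $\depth S=2$.
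\end{example}

\begin{proof}
Since $py=0$ in $P_0$, the coefficient of $h^{11}$ vanishes in every product of two generators of $L_0$. So each $R_*$ is a ring. For $j\ge4$ we have $pj\ge8$ and $pj\ne11$, so $R_i$ maps into $R_{i+1}$.

For $*\ne0$, the ring $P_*/(x,y)$ is $T$-torsion free, which gives the injectivity in (i). For $*=0$, consider an element $w=a(y,0)+b(x,\pm p)$ of $P_0^2$. If $w\in pP_0^2$, then $ay+bx=0$ in $\F_p\ps{x,y}$, so $(a,b)$ is a multiple of $(x,-y)$ modulo $p$. Since $x(y,0)-y(x,\pm p)=0$, we can choose $a$ and $b$ divisible by $p$. This proves the injectivity in (i), and the images visibly agree. If instead $w\in yP_0^2$, then $pb\in yP_0$, so $b\in yP_0$ and $w\in P_0(y,0)$. Hence the torsion of $L_*$ is $yP_*h^4\oplus yP_*h^6$ for every $*$, which gives (ii).

The rings $P_*\ps h$ are Cohen--Macaulay of dimension three. The module $P_0^2/\langle(y,0),(x,\pm p)\rangle$ is isomorphic to the ideal $(p,x)P_0$. This ideal has depth two, since $P_0/(p,x)=\F_p\ps y$. As modules over $P_0$ and $P_\flat$ respectively,
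\[
P_0\ps h/R_0\cong P_0^{\oplus4}\oplus\bigl((p,x)P_0\bigr)^{\oplus2},\qquad P_\flat\ps h/S\cong P_\flat^{\oplus6}\oplus\F_p\ps T^{\oplus2}.
\]
These quotients have depth two and one. Therefore $\depth R_0=3$ and $\depth S=2$.

It remains to compute the canonical module $\Hom_C(R_0,C)$, where $C=P_0\ps{h^8}$ is Gorenstein. For $w=\sum w_jh^j\in P_0((h))$, put $\lambda(w)=\sum_jw_{19+8j}h^{8j}$. This functional freely generates the $C[h^{-8}]$-dual of $R_0[h^{-8}]=P_0((h))$. As $h^8\in R_0$, we get
\[
\Hom_C(R_0,C)\cong\{w\mid\lambda(wR_0)\subset C\}=\{w\mid(wr)_{11}=0\text{ for all }r\in R_0\}.
\]
The last condition says that $w_j=0$ for $j<0$ and for $j=1,2,3,11$, and that
\[
yw_7=0,\qquad xw_7=pw_6,\qquad yw_5=0,\qquad xw_5=-pw_4 .
\]
In $P_0$ we have $(0:y)=(p)$ and $(0:p)=(y)$. So these four equations say exactly that $w_4h^4+\dots+w_7h^7\in L_0$. Thus $\Hom_C(R_0,C)\cong R_0$, and $R_0$ is Gorenstein.
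\end{proof}

\begin{remark}
Depth is detected by Koszul homology. So Example \ref{ex:gor} contradicts the case $i=0$ of \cite[Theorems 4.7, 4.12 and 4.16]{Hay26a}. Those statements rest on \cite[Lemma 4.5]{Hay26a}, according to which $K(f,\bm x;A)$ is determined by $A/fA$, the image of $\bm x$ and the torsion ideal. The square used at the end of its proof to obtain a morphism of triangles need not commute in the derived category. Lemma \ref{lem:square}(2) is a valid replacement. The results of that paper on dimension, embedding dimension and regularity are unaffected. We do not know whether the complete intersection property passes between $R_0$ and $S$ in the presence of torsion.
\end{remark}

\begin{example}[Different Hilbert functions]\label{ex:hilb}
Take $P=\Z_p\ps{T,x,y}$ and
\[
R_*=P_*\oplus\fa_*h\oplus h^2P_*\ps h,\qquad S=R_\flat,
\]
where $\fa_0=(x^2-p,y^2)$, and $\fa_*=(x^2,y^2)$ for $*\ne0$. Each $P_*/\fa_*$ is $T$-torsion free, so (i) and (ii) hold. We obtain a tower of complete local domains, to which Theorems \ref{thm:A} and \ref{thm:B} apply.

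Let $\m$ and $\mathfrak M$ be the maximal ideals of $R_*$ and $P_*$. The components of $\m^2/\m^3$ of degrees $0,\dots,5$ in $h$ have dimensions
\[
6,\quad\dim_{\F_p}(\mathfrak M\fa_*/\mathfrak M^2\fa_*),\quad3,\quad3,\quad1,\quad1,
\]
and the other components vanish. The Koszul relation between the two generators of $\fa_*$ has a nonzero linear part only for $*=0$. So the second entry is $5$ for $R_0$ and $6$ for $S$. The Hilbert functions of $R_0$ and $S$ therefore take the values $19$ and $20$ in degree two.
\end{example}

\subsection{Normality for other base ideals}

Choose compatible roots $f_i=p^{1/p^{i+1}}$ and put $V_i=\Z_p[f_i]$. In both examples below, $I_0=(f_0)=(p^{1/p})$, and the transition maps extend $V_i\subset V_{i+1}$.

\begin{example}[A normal tower whose tilt is not normal]\label{ex:n1}
Put
\[
R_i=V_i\ps{u,v,w}/(w^p-u^{p+1}-pv),\qquad S=\F_p\ps{T,u,v,w}/(w^p-u^{p+1}),
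\]
and define $t_i$ by
\[
u\mapsto u^p,\qquad w\mapsto u^{p+1}+f_0v,\qquad v\mapsto p^{-1}\bigl((u^{p+1}+f_0v)^p-u^{p(p+1)}\bigr).
\]
The defining equation is preserved, and modulo $f_0$ each variable is sent to its $p$-th power. Hence $\ol{t_i}$ is the Frobenius map $S/T^{p^i}S\to S/T^{p^{i+1}}S$. It is injective because $S$ is a power series ring in $T$ over a reduced ring. So (T1)--(T4) hold.

Each $R_i$ is a hypersurface with $R_i/f_iR_i$ reduced. The ring $R_i[1/p]$ is regular, as one sees by differentiating with respect to $v$. Thus every $R_i$ is normal. The ring $S$ is singular along the divisor $u=w=0$, so it is not normal.
\end{example}

\begin{example}[A non-normal ring whose tilt is normal]\label{ex:n2}
Let $p\ge5$. Put $S=\F_p\ps{T,x,y}/(y^2-x^3-T^p)$ and
\[
R_0=V_0\ps{x,y}/(y^2-x^3),\qquad R_i=V_i\ps{x,y}/(y^2-x^3-f_i^p)\quad(i\ge1).
\]
Define $t_0$ by $x\mapsto\tau^2$ and $y\mapsto\tau^3$, where $\tau=yx^{(p-3)/2}$. In $\ol{R_1}$ we have $y^2=x^3$, so $\tau^2=x^p$ and $\tau^3=y^p$ there.

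For $i\ge1$ we have $pf_i^{-p}\in f_0V_i$, and hence $y^{2p}-x^{3p}=f_i^p\epsilon$ in $R_{i+1}$ for some $\epsilon\in1+f_0R_{i+1}$. Let $\mu=\epsilon^{-1/6}\in1+f_0R_{i+1}$, and define $t_i$ by $x\mapsto\mu^2x^p$ and $y\mapsto\mu^3y^p$.

Every $\ol{t_i}$ is then the Frobenius map $S/T^{p^i}S\to S/T^{p^{i+1}}S$. The ring $S$ is a two-dimensional hypersurface with an isolated singularity, so it is normal, and these maps are injective. Thus (T1)--(T4) hold, although $R_0$ is not normal. Moreover $S$ is not $F$-pure, since $y^p\in(x^p,T^p)$ while $y\notin(x,T)$.
\end{example}

\end{document}
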